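\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\red}{\mathrm{red}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lt}{\Lambda^{\mathrm{top}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fIso}{\mathfrak{Iso}}
\newcommand{\ot}{\otimes}
\newcommand{\pd}{\partial}

\begin{document}
\title{A short construction of the canonical bundle\\ of a d-critical locus}
\author{Claude}
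\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,s)$ be a d-critical locus, so that $X$ is locally the critical locus of
a function $f$ on a smooth space $U$. Joyce proved that the line bundles
$K_U^{\ot2}$ glue to a line bundle on $X^\red$, whose fibre at $x$ is
$(\Lt T_x^*X)^{\ot2}$. His proof embeds two charts in a third, and analyses the
embeddings by a Morse lemma with parameters.

We prove the same theorem by writing down the transition functions. They have
the form $\det(1+BH)$, with $H$ a Hessian, and come from differentiating one
equation twice. No Morse lemma is needed, and the cocycle condition is
automatic. One argument covers both complex analytic spaces and schemes in
characteristic not $2$. We also recover the version for Artin stacks.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s1}

Joyce \cite{Joyc} introduced \emph{d-critical loci} $(X,s)$ as a classical
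substitute for the $-1$-shifted symplectic derived schemes of Pantev, To\"en,
Vaqui\'e and Vezzosi \cite{PTVV}. The space $X$ is covered by \emph{critical
charts} $\Crit(f)\subseteq U$, and $s$ records each $f$ modulo the square of the
ideal of $\Crit(f)$.

The central theorem of his paper, \cite[Th.~2.28]{Joyc}, constructs the
\emph{canonical bundle} $K_{X,s}$ on $X^\red$. An orientation of $(X,s)$ is a
square root of this line bundle, so the theorem underlies the gluing of perverse
sheaves in \cite{BBDJS} and of motives in \cite{BJM}. We restate it as Theorem
\ref{main} and give it a short proof.

The proof in \cite[\S\S5--6]{Joyc} has four stages:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(a)] Two charts embed locally in a third (Prop.~2.19 and Th.~2.20).
\item[(b)] An embedding $\Phi$ of charts has a normal form
$g=f+z_1^2+\cdots+z_n^2$. For schemes this requires \'etale covers
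(Props.~2.22--2.24).
\item[(c)] The normal forms yield isomorphisms $J_\Phi$ of line bundles, which
are shown to be independent of $\Phi$ and compatible with composition
(Props.~2.25 and 2.27).
\item[(d)] The resulting transition maps are shown to be independent of the
third chart, and to form a cocycle (Lem.~6.1).
\end{itemize}
The description of the fibres of $K_{X,s}$ comes last.

We start from the fibres. In any chart, the Hessian of $f$ identifies
$K_U^{\ot2}|_x$ with the intrinsic line $(\Lt T_x^*X)^{\ot2}$. This gives
transition maps point by point, and they form a cocycle for trivial reasons.
The difficulty is to show that they are regular in $x$, since the rank of the
Hessian jumps. Two observations settle this:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(1)] If two charts are given by functions $F,G$ on the same manifold, then
$G-F=\frac14\sum B_{ab}\,\pd_aF\,\pd_bF$. So with $H=\Hess F$ we have
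$\Hess G=H(1+BH)$, and the transition function is $\det(1+BH)$.
\item[(2)] Two charts on manifolds $U,V$ can both be moved to $U\times V$ by
adding an explicit sum of squares. This does not change the transition function.
\end{itemize}
This argument, in \S\ref{s42}, replaces all of (a)--(d) in the construction of
$K_{X,s}$. The maps $J_\Phi$ occur in the statement of the theorem, so we still
define them, but by linear algebra alone.

Kiem and Li \cite[Ch.~1]{KiLi} give another treatment of the complex analytic
case, in which charts are related by biholomorphisms; they also prove a normal
form as in (b). Khan, Kinjo, Park and Safronov \cite[\S4]{KKPS} extend the
canonical bundle to relative d-critical structures, which we do not consider. If
$(X,s)$ is the truncation of a $-1$-shifted symplectic derived scheme then
$K_{X,s}$ is the determinant of its cotangent complex \cite{BBJ}, but a general
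d-critical locus comes with no such complex. We do not know of an earlier
construction by (1) and (2).

No result of \cite{Joyc} is assumed. In particular, \S\ref{s3} constructs the
sheaf $\cS_X$ which is needed to define d-critical loci. Its further properties
\cite[Th.~2.1(a)--(c)]{Joyc} are neither used nor reproved. Theorem \ref{main}
is proved in \S\ref{s4}. Sections \ref{s5} and \ref{s6} are supplements, which
follow Joyce's arguments and play no part in that proof. They give a second
uniqueness statement, and the extension to stacks.
\medskip

\noindent{\bf Conventions.} A \emph{space} is either a complex analytic space,
with $\K=\mathbb C$ and $\bA^n=\mathbb C^n$, or a scheme locally of finite type
over an algebraically closed field $\K$ of characteristic not $2$, with the
Zariski topology. A \emph{manifold} is a smooth space, and \emph{regular} means
holomorphic in the analytic case. \emph{Coordinates} on a manifold $U$ are an
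\'etale map $u=(u_1,\ldots,u_m):U\to\bA^m$. We write
$\dd u=\dd u_1\wedge\cdots\wedge\dd u_m$, a generator of $K_U=\Lt T^*U$. Points
of schemes need not be closed, and fibres are taken over the residue field.

On a reduced space, a morphism of line bundles is determined by its fibres. We
call a family of linear maps between the fibres \emph{regular} if it comes from
a morphism. As that morphism is unique, regularity is a local property.
\medskip

\noindent{\bf Acknowledgements.} The definitions and theorems are Joyce's. So
are the pointwise maps $\alpha_{x,f}$ below, which he uses in
\cite[\S6.2]{Joyc} to compare morphisms that have already been constructed; see
also Descombes \cite[\S6]{Desc}. Adding squares is the usual stabilization of
singularity theory. Passing to a product of two embeddings, and differentiating
a congruence modulo the square of an ideal, both appear in \cite[\S4.1]{Joyc}
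for another purpose. The latter idea is also behind the $\Omega$-equivalence of
Kiem, Li and Savvas \cite{KLS}.

\section{The main results}
\label{s2}

Here we collect the definitions and statements. The proofs occupy
\S\S\ref{s3}--\ref{s6}.

\subsection{The sheaf $\cS_X$ and d-critical loci}
\label{s21}

A \emph{local embedding} $(R,U,i)$ of a space $X$ is an open $R\subseteq X$ with
a closed embedding $i:R\hookrightarrow U$ in a manifold. Write
$I_{R,U}\subseteq i^{-1}\cO_U$ for the ideal of $R$, and define a sheaf of
$\K$-algebras on $R$ by
\[
\cK_{R,U}=\Ker\bigl(\dd:i^{-1}\cO_U/I_{R,U}^2\longrightarrow i^*T^*U\bigr).
\]

\begin{thm}[{\cite[Th.~2.1(i),(ii), Prop.~2.3]{Joyc}}]
\label{sheaf}
Each space $X$ carries a sheaf of $\K$-algebras $\cS_X$, with an isomorphism
$\iota_{R,U}:\cS_X|_R\to\cK_{R,U}$ for each local embedding. Each morphism
$\phi:X\to Y$ induces $\phi^\star:\phi^{-1}\cS_Y\to\cS_X$, compatibly with
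identities and composition. If $(R,U,i)$, $(S,V,j)$ are local embeddings of
$X,Y$ with $\phi(R)\subseteq S$, and $\Phi:U\to V$ satisfies
$\Phi\circ i=j\circ\phi|_R$, then for local sections $t$ of $\cS_Y$,
\begin{equation}
\iota_{S,V}(t)=g+I_{S,V}^2\quad\Longrightarrow\quad
\iota_{R,U}(\phi^\star t)=g\circ\Phi+I_{R,U}^2.
\label{pull}
\end{equation}
These data are unique up to canonical isomorphism.
\end{thm}

\begin{dfn}
Let $s\in H^0(\cS_X)$. A \emph{critical chart} $(R,U,f,i)$ is a local embedding
with a regular function $f$ on $U$, such that $i(R)=\Crit(f)$ as subspaces of
$U$, and $\iota_{R,U}(s|_R)=f+I_{R,U}^2$. Restricting to an open subset of $U$
gives a \emph{subchart}. We call $(X,s)$ a \emph{d-critical locus} if its
critical charts cover $X$.

An \emph{embedding} $\Phi:(R,U,f,i)\hookrightarrow(S,V,g,j)$ of critical charts,
with $R\subseteq S$, is a locally closed embedding $\Phi:U\to V$ such that
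$\Phi\circ i=j|_R$ and $g\circ\Phi=f$.
\end{dfn}

Joyce also requires $f$ to vanish on $i(R^\red)$. We will not need this.

\subsection{Comparing critical charts by their Hessians}
\label{s22}

Let $(R,U,f,i)$ be a critical chart. As $\dd f$ vanishes on $R$, the matrix
$\bigl(\frac12\pd^2f/\pd u_a\pd u_b\bigr)|_R$ defines a symmetric bilinear form
$\Hess f$ on $i^*TU$, independent of the coordinates $u$. The factor $\frac12$
gives $\Hess(z^2)=\dd z\ot\dd z$, as in \cite[\S6.1]{Joyc}. Since the
$\pd f/\pd u_a$ generate $I_{R,U}$, the conormal sequence shows that
\begin{equation}
i^*TU\xrightarrow{\ \Hess f\ }i^*T^*U\xrightarrow{\ \dd i^*\ }T^*X|_R
\longrightarrow0
\label{conormal}
\end{equation}
is exact. Taking the fibre at $x\in R$ and using symmetry, we get an exact
sequence
\begin{equation}
0\longrightarrow T_xX\longrightarrow T_{i(x)}U\xrightarrow{\ \Hess f\ }
T^*_{i(x)}U\longrightarrow T_x^*X\longrightarrow0.
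\label{four}
\end{equation}

\begin{dfn}
Top exterior powers in \eqref{four} give an isomorphism
\[
\alpha_{x,f}:(\Lt T_x^*X)^{\ot2}\longrightarrow K_U^{\ot2}|_{i(x)},
\]
as in \cite[(6.17)]{Joyc}. Explicitly, call a basis $e_1,\ldots,e_m$ of
$T_{i(x)}U$ \emph{adapted} if $e_1,\ldots,e_l$ is a basis of $T_xX$. With
$e^1,\ldots,e^m$ the dual basis,
\begin{equation}
\alpha_{x,f}:(e^1\wedge\cdots\wedge e^l)^{\ot2}\longmapsto
\det\bigl(\Hess f(e_a,e_b)\bigr)_{a,b>l}\cdot(e^1\wedge\cdots\wedge e^m)^{\ot2}.
\label{alpha}
\end{equation}
The determinant is nonzero by \eqref{four}. The map is independent of the
adapted basis, since a change of adapted basis is block triangular.
\end{dfn}

The next proposition is the key to the paper.

\begin{prop}
\label{regular}
For any critical charts $(R,U,f,i)$ and $(S,V,g,j)$ on $(X,s)$, the family
$\alpha_{x,g}\circ\alpha_{x,f}^{-1}$, $x\in R\cap S$, is regular. It therefore
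defines an isomorphism $\tau_{gf}:i^*K_U^{\ot2}\to j^*K_V^{\ot2}$ over
$(R\cap S)^\red$.
\end{prop}

For an embedding of charts there is another formula for $\tau_{gf}$.

\begin{prop}
\label{normal}
Let $\Phi:(R,U,f,i)\hookrightarrow(S,V,g,j)$ be an embedding, with normal bundle
$N=\Phi^*TV/TU$. There is a unique symmetric bilinear form $q_\Phi$ on $i^*N$
such that
\[
q_\Phi([\xi],[\xi'])=\Hess g(\xi,\xi')
\]
for all local sections $\xi,\xi'$ of $j^*TV|_R$ which are orthogonal to $i^*TU$
under $\Hess g$. It is nondegenerate. Using $\Phi^*K_V\cong K_U\ot\Lt N^*$,
define
\[
J_\Phi=\id\ot\det q_\Phi:i^*K_U^{\ot2}|_{R^\red}\longrightarrow
j^*K_V^{\ot2}|_{R^\red}.
\]
Then $J_\Phi=\tau_{gf}$.
\end{prop}

\begin{rem}
These are the form $q_{UV}$ and the map $J_\Phi$ of
\cite[Prop.~2.25, Def.~2.26]{Joyc}. There $q_{UV}$ is characterized as follows:
whenever, locally or \'etale locally, $V=U\times\bA^n$, $\Phi=\id\times0$ and
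$g=f+\sum_aq_az_a^2$ with $q_a$ units on $U$, it equals
$\sum_aq_a\,\dd z_a\ot\dd z_a$. In such a presentation the $\pd/\pd z_a$ are
orthogonal to $i^*TU$, and Hessians commute with \'etale pullback, so $q_\Phi$
has this property. We never need such presentations to exist.
\end{rem}

\subsection{Canonical bundles of d-critical loci}
\label{s23}

\begin{thm}[{\cite[Th.~2.28]{Joyc}}]
\label{main}
Let $(X,s)$ be a complex analytic or algebraic d-critical locus. There is a line
bundle $K_{X,s}$ on $X^\red$ with the following structure, and it is unique up
to a unique isomorphism preserving this structure.
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[{\bf(i)}] Each critical chart $(R,U,f,i)$ comes with an isomorphism
\[
\iota_{R,U,f,i}:K_{X,s}|_{R^\red}\longrightarrow i^*K_U^{\ot2}|_{R^\red}.
\]
\item[{\bf(ii)}] Each embedding $\Phi:(R,U,f,i)\hookrightarrow(S,V,g,j)$
satisfies
\[
\iota_{S,V,g,j}|_{R^\red}=J_\Phi\circ\iota_{R,U,f,i}.
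\]
\item[{\bf(iii)}] Each $x\in X$ comes with an isomorphism
$\kappa_x:K_{X,s}|_x\to(\Lt T_x^*X)^{\ot2}$.
\item[{\bf(iv)}] For each critical chart and each $x\in R$, the sequence
\eqref{four} is exact, and $\iota_{R,U,f,i}|_x=\alpha_{x,f}\circ\kappa_x$.
\end{itemize}
Parts {\bf(i)}, {\bf(iii)} and {\bf(iv)} suffice for uniqueness.
\end{thm}

Joyce notes in \cite[Rem.~2.29(b)]{Joyc} that (i) and (ii) also suffice. This is
the only statement for which we need to embed two charts in a third.

\begin{prop}[{\cite[Th.~2.20, Rem.~2.29(b)]{Joyc}}]
\label{common}
Two critical charts containing $x$ have subcharts containing $x$ which embed in
a common critical chart. Hence $K_{X,s}$ is also characterized by Theorem
{\rm\ref{main}(i),(ii)}.
\end{prop}

\subsection{Extension to Artin stacks}
\label{s24}

\begin{prop}[{\cite[Prop.~2.30]{Joyc}}]
\label{smooth}
Let $(X,s)$, $(Y,t)$ be d-critical loci and $\phi:X\to Y$ a smooth morphism with
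$\phi^\star t=s$. There is a unique isomorphism
\[
\Upsilon_\phi:\phi^*K_{Y,t}\ot(\Lt T^*_{X/Y})^{\ot2}\longrightarrow K_{X,s}
\]
on $X^\red$ whose fibre at each $x$ is identified by $\kappa_{\phi(x)},\kappa_x$
with the square of the determinant of
$0\to T^*_{\phi(x)}Y\to T_x^*X\to T^*_{X/Y}|_x\to0$.
\end{prop}

A \emph{d-critical stack} $(X,s)$ is an Artin stack $X$, locally of finite type
over $\K$, with a d-critical structure $s_T$ on each scheme $T$ smooth over $X$,
compatible with $\phi^\star$ for morphisms $\phi$ over $X$. Write $\fIso_x$ for
the Lie algebra of the stabilizer of a point $x$ of $X$. For smooth $t:T\to X$,
put
\[
L_x=(\Lt T_x^*X\ot\Lt\fIso_x)^{\ot2},\qquad
M_T=K_{T,s_T}\ot(\Lt T^*_{T/X})^{\ot-2}|_{T^\red}.
\]
At a point $p$ of $T$ we have the standard exact sequence
\begin{equation}
0\longrightarrow T^*_{t(p)}X\longrightarrow T_p^*T\longrightarrow T^*_{T/X}|_p
\longrightarrow\fIso_{t(p)}^*\longrightarrow0.
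\label{stackseq}
\end{equation}
The square of its determinant, together with $\kappa_p$, gives an isomorphism
$\mu_p:M_T|_p\to L_{t(p)}$.

\begin{thm}[{\cite[Th.~2.56]{Joyc}}]
\label{stack}
A d-critical stack $(X,s)$ has a line bundle $K_{X,s}$ on $X^\red$, with
isomorphisms $\kappa_x:K_{X,s}|_x\to L_x$ for all points $x$ and
$\Gamma_T:(t^\red)^*K_{X,s}\to M_T$ for all smooth $t:T\to X$, such that
$\kappa_{t(p)}=\mu_p\circ\Gamma_T|_p$ for all $p$. It is unique up to canonical
isomorphism.
\end{thm}

\section{The sheaf $\cS_X$}
\label{s3}

We prove Theorem \ref{sheaf}. The argument is that of \cite[\S3]{Joyc}, carried
out on first order neighbourhoods so that it applies directly to schemes.

For a local embedding $(R,U,i)$, let $U_1$ be the space
$(R,i^{-1}\cO_U/I_{R,U}^2)$. As $T^*U_1|_R=i^*T^*U$, the sheaf $\cK_{R,U}$
consists of the functions on $U_1$ whose differential vanishes on $R$.

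Let $\phi:X\to Y$, and let $(S,V,j)$ be a local embedding of $Y$ with
$\phi(R)\subseteq S$. Since $V$ is smooth, $j\circ\phi|_R$ extends locally to a
morphism $\theta:U_1\to V$. Pullback by $\theta$ sends $I_{S,V}$ into
$I_{R,U}/I_{R,U}^2$, so $\theta$ factors through $V_1$, and pulls $\cK_{S,V}$
back into $\cK_{R,U}$. Let $\theta'$ be another extension, and $v$ coordinates
on $V$. The functions $\delta_b=v_b\circ\theta'-v_b\circ\theta$ lie in the
square zero ideal $I_{R,U}/I_{R,U}^2$, so Taylor's formula reads
\[
g\circ\theta'-g\circ\theta=\sum\nolimits_b
\Bigl(\frac{\pd g}{\pd v_b}\circ j\circ\phi\Bigr)\,\delta_b.
\]
This vanishes for $g\in\cK_{S,V}$. Thus the local pullbacks glue to a canonical
map $\phi^{-1}\cK_{S,V}|_R\to\cK_{R,U}$. These maps respect identities and
composition, because a composite $U_1\to V_1\to W_1$ of extensions is an
extension.

For $\phi=\id_X$ they are gluing data for the $\cK_{R,U}$, and define $\cS_X$.
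For general $\phi$ they define $\phi^\star$. Taking $\theta=\Phi|_{U_1}$ gives
\eqref{pull}. For uniqueness, embed $R$ in an open subset of $U\times V$ by
$(i,j\circ\phi)$. Applying \eqref{pull} to the two projections determines both
the gluing maps and $\phi^\star$. \qed

\section{Canonical bundles of d-critical loci}
\label{s4}

\subsection{Orthogonal sums}
\label{s41}

\begin{lem}
\label{sum}
Let $(R,U,f,i)$, $(S,V,g,j)$ be critical charts and $x\in R\cap S$. Suppose an
isomorphism $T_{j(x)}V\cong T_{i(x)}U\oplus P$ identifies $\dd j$ with
$(\dd i,0)$, and $\Hess g$ with $\Hess f\oplus q$. Then $\det q\ne0$, and
$\alpha_{x,g}=\alpha_{x,f}\ot\det q$.
\end{lem}

\begin{proof}
An adapted basis of $T_{i(x)}U$ followed by a basis of $P$ is an adapted basis
of $T_{j(x)}V$. In it, the matrix in \eqref{alpha} is block diagonal.
\end{proof}

\subsection{Proof of Proposition \ref{regular}}
\label{s42}

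The statement is local, so we may pass to subcharts around any given point.
\smallskip

\noindent{\bf Step 1: two charts $(R,W,F,k)$, $(R,W,G,k)$ with the same local
embedding.} Choose coordinates on $W$, with partial derivatives $\pd_a$. Both
$F$ and $G$ represent $s$, so $G-F\in I_{R,W}^2$, and $I_{R,W}$ is generated by
the $\pd_aF$. So after shrinking $W$ we may write
\begin{equation}
G=F+\tfrac14\sum\nolimits_{a,b}B_{ab}\,\pd_aF\,\pd_bF
\label{B}
\end{equation}
for a symmetric matrix $B$ of regular functions. Differentiate twice and
restrict to $R$. The $\pd_aF$ vanish on $R$, so the only terms of the sum which
survive are those in which both $\pd_aF$ and $\pd_bF$ have been differentiated.
With $H=\Hess F$, this gives
\[
\Hess G=H+HBH=H(1+BH).
\]
Here we regard $H$ as a map $k^*TW\to k^*T^*W$, and $B$ as a map in the other
direction. At any $x\in R$, an adapted basis puts these in the block form
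\[
H=\begin{pmatrix}0&0\\0&H_0\end{pmatrix},\qquad
1+BH=\begin{pmatrix}1&*\\0&C\end{pmatrix},\qquad
\Hess G=\begin{pmatrix}0&0\\0&H_0C\end{pmatrix}.
\]
By \eqref{alpha} we have $\alpha_{x,G}=\det C\cdot\alpha_{x,F}$, that is,
\begin{equation}
\alpha_{x,G}=\det(1+BH)(x)\cdot\alpha_{x,F}.
\label{key}
\end{equation}
The size of $C$ depends on $x$, but $\det(1+BH)$ is a regular function on $R$.
\smallskip

\noindent{\bf Step 2: the general case.} Passing to subcharts, we may assume
that $R=S$, that $U,V$ have coordinates $u:U\to\bA^m$, $v:V\to\bA^n$, and that
$v\circ j$ and $u\circ i$ extend from $R$ to regular maps $\varphi:U\to\bA^n$
and $\psi:V\to\bA^m$. Put $k=(i,j):R\to U\times V$. Omitting pullbacks by the
projections, define on $U\times V$
\[
z=v-\varphi,\quad F=f+z_1^2+\cdots+z_n^2,\qquad
y=u-\psi,\quad G=g+y_1^2+\cdots+y_m^2.
\]
Then $z\circ k=0$ and $y\circ k=0$. Both $(u,z)$ and $(y,v)$ are coordinates on
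$U\times V$, as
\begin{equation}
\dd u\wedge\dd z=\dd u\wedge\dd v=\dd y\wedge\dd v.
\label{vol}
\end{equation}

In the coordinates $(u,z)$ we see that $\Crit(F)$ is the subspace $z=0$ of
$i(R)\times V$. This is the base change of $v:V\to\bA^n$ along
$v\circ j:R\to\bA^n$, so it is \'etale over $R$. A section of an \'etale map is
an open embedding, so $k$ identifies $R$ with an open subspace of $\Crit(F)$.
The same holds for $G$. Let $W\subseteq U\times V$ be the complement of the
closed sets $\Crit(F)\setminus k(R)$ and $\Crit(G)\setminus k(R)$. On $W$, both
functions have critical locus $k(R)$.

By \eqref{pull} for the projection $W\to U$, and as $z_b\in I_{R,W}$, we have
\[
\iota_{R,W}(s|_R)=f+I_{R,W}^2=F+I_{R,W}^2.
\]
So $(R,W,F,k)$ is a critical chart, and likewise so is $(R,W,G,k)$.

In the coordinates $(u,z)$ we have $\dd k=(\dd i,0)$ and
$\Hess F=\Hess f\oplus\sum_b\dd z_b\ot\dd z_b$, and similarly for $G$ in the
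coordinates $(y,v)$. Lemma \ref{sum} gives
\[
\alpha_{x,F}=\alpha_{x,f}\ot(\dd z)^{\ot2},\qquad
\alpha_{x,G}=\alpha_{x,g}\ot(\dd y)^{\ot2}.
\]
Now apply Step 1 to $F,G$. By \eqref{key} and \eqref{vol},
\begin{equation}
\alpha_{x,g}\circ\alpha_{x,f}^{-1}:(\dd u)^{\ot2}\longmapsto
\det(1+BH)(x)\cdot(\dd v)^{\ot2},
\label{formula}
\end{equation}
which is regular in $x$. \qed

\subsection{Proof of Proposition \ref{normal}}
\label{s43}

Regard $E=i^*TU$ as a subbundle of $j^*TV|_R$, and let $E^\perp$ be the sheaf of
sections orthogonal to $E$ under $\Hess g$. As $f=g\circ\Phi$ and $\dd g$
vanishes on $R$, the chain rule gives $\Hess g|_E=\Hess f$.

Let $\xi$ be a local section of $j^*TV|_R$. By \eqref{conormal} for $g$, the
$1$-form $\Hess g(\xi,-)$ maps to zero in $T^*X$. Since $j|_R=\Phi\circ i$, so
does its restriction to $E$. By \eqref{conormal} for $f$, this restriction is
locally $\Hess f(\eta,-)$ for a section $\eta$ of $E$. Then
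$\xi-\eta\in E^\perp$. Hence $E^\perp\to i^*N$ is surjective. Its kernel lies in
$E$, and so is orthogonal to $E^\perp$. Therefore $\Hess g|_{E^\perp}$ descends
to a unique form $q_\Phi$ on $i^*N$.

Lifting a local basis of $i^*N$ to $E^\perp$ gives a local splitting
$j^*TV|_R\cong E\oplus i^*N$ in which $\Hess g=\Hess f\oplus q_\Phi$. By Lemma
\ref{sum}, $q_\Phi$ is nondegenerate, and
$\alpha_{x,g}=J_\Phi|_x\circ\alpha_{x,f}$ for all $x\in R$. So
$J_\Phi=\tau_{gf}$. \qed

\subsection{Proof of Theorem \ref{main}}
\label{s44}

The isomorphisms of Proposition \ref{regular} satisfy
$\tau_{hg}\circ\tau_{gf}=\tau_{hf}$, as both sides have fibre
$\alpha_{x,h}\circ\alpha_{x,f}^{-1}$ at $x$. So the line bundles
$i^*K_U^{\ot2}|_{R^\red}$ glue to a line bundle $K_{X,s}$, with isomorphisms as
in (i) such that $\iota_{S,V,g,j}=\tau_{gf}\circ\iota_{R,U,f,i}$ on overlaps.
Proposition \ref{normal} gives (ii). By the definition of $\tau_{gf}$, the map
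$\kappa_x=\alpha_{x,f}^{-1}\circ\iota_{R,U,f,i}|_x$ is independent of the chart.
This gives (iii) and (iv), exactness of \eqref{four} having been shown in
\S\ref{s22}.

Suppose $K',\iota',\kappa'$ also satisfy (i), (iii) and (iv). On each chart, the
family $(\kappa_x')^{-1}\circ\kappa_x$ consists of the fibres of
$(\iota'_{R,U,f,i})^{-1}\circ\iota_{R,U,f,i}$. So it is regular, and is the
unique isomorphism $K_{X,s}\to K'$ preserving the structure. \qed

\begin{ex}
Take $f=u_1u_2^2$ on $\bA^2$, so that $\Crit(f)$ is a line with an embedded
point at the origin. Where $u_1\ne0$ there is a second chart, with $g=0$ on
$\bA^1\setminus\{0\}$. Choosing $\varphi=u_1$ and $\psi=(v,0)$ gives
$G-F=(1-u_1)u_2^2$. So in the coordinates $(u_1,u_2,v)$ we may take
$B_{22}=(1-u_1)/u_1^2$ in \eqref{B}, and all other entries zero. As
$H_{22}=u_1$, we find $\det(1+BH)=1/u_1$. By \eqref{formula}, the section
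$(\dd v)^{\ot2}$ of $K_{X,s}$ extends over the embedded point with a simple
zero.
\end{ex}

\section{Embedding two charts in a third}
\label{s5}

We prove Proposition \ref{common}, following \cite[\S\S5.1--5.2]{Joyc} and
shrinking around $x$ as needed. Arrange $R=S$ and $u,v,\varphi,\psi$ as in Step
2 of \S\ref{s42}, except that $u,v$ are now locally closed embeddings in affine
spaces. Then $(u,\varphi)$ and $(\psi,v)$ embed $U$ and $V$ as closed
submanifolds of one open set $W$ in an affine space, and restrict to the same
map $k$ on $R$.

Choose coordinates $(y,z)$ on $W$ with $U=\{z=0\}$, and an extension $h$ of $f$
to $W$. For $c\in\K$ put
\[
F=h-\sum_az_a\frac{\pd h}{\pd z_a}+c\sum_az_a^2,\quad\text{so that}\quad
\frac{\pd F}{\pd z_a}=\sum_b\Bigl(2c\,\delta_{ab}
-\frac{\pd^2h}{\pd z_a\pd z_b}\Bigr)z_b.
\]
As $\K$ is infinite, we can choose $c$ so that the last matrix is invertible
near $k(x)$. Then the $\pd F/\pd z_a$ generate the ideal of $U$. Since
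$F|_U=f$, it follows that $\Crit(F)=k(R)$. So $F$ represents a section of
$\cS_X|_R$, which is $s|_R$ by \eqref{pull} for $U\hookrightarrow W$. Thus
$(R,W,F,k)$ is a critical chart. In the same way $g$ extends to a critical chart
$(R,W,G,k)$.

Write $G-F=\sum_{a=1}^Nr_ar_a'$ with $r_a,r'_a\in I_{R,W}$. The function
$F+\sum_aw_aw_a'$ on $W\times\bA^{2N}$, with the embedding $k\times0$, is a
critical chart. The chart on $U$ embeds in it by $(w,w')=0$, and the chart on
$V$ by $(w,w')=(r,r')$.

Finally, suppose $K',\iota'$ satisfy Theorem \ref{main}(i),(ii). By (ii), the
local isomorphisms $(\iota'_{R,U,f,i})^{-1}\circ\iota_{R,U,f,i}$ agree for two
charts related by an embedding, including the inclusion of a subchart. By the
above they agree on all overlaps, and so glue to an isomorphism
$K_{X,s}\to K'$. \qed

\section{Extension to Artin stacks}
\label{s6}

These deductions from Theorem \ref{main} are essentially those of
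\cite[\S6.4, \S8.2]{Joyc}.

\subsection{Proof of Proposition \ref{smooth}}

The fibres of $\Upsilon_\phi$ are prescribed, so we must show that they form a
regular family. Let $(S,V,g,j)$ be a critical chart on $Y$. A smooth morphism to
$S$ lifts locally to a smooth morphism to $V$, by lifting its defining
equations. So $\phi^{-1}(S)$ is covered by open sets $R=S\times_VU$ with
$\Phi:U\to V$ smooth. Let $i:R\to U$ be the projection and $f=g\circ\Phi$. Then
$\Crit(f)=\Phi^{-1}(\Crit(g))=i(R)$, and $(R,U,f,i)$ is a critical chart by
\eqref{pull}.

For $x\in R$, the map $\dd\Phi$ identifies $T_{i(x)}U/T_xX$ with
$T_{j(\phi(x))}V/T_{\phi(x)}Y$, and identifies the forms induced on these spaces
by the Hessians. So the determinants in \eqref{alpha} for $f$ and $g$ agree in
corresponding bases. Hence, in these charts, our family is the square of the
isomorphism $\Phi^*K_V\ot\Lt T^*_{U/V}\cong K_U$, restricted to $R^\red$. This
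is regular. \qed

\subsection{Proof of Theorem \ref{stack}}

Let $T,P$ be schemes smooth over $X$, and $\phi:P\to T$ a smooth morphism over
$X$. For $p\in P$, the complex $[T_p^*P\to T^*_{P/X}|_p]$ in \eqref{stackseq}
contains the corresponding complex for $T$ at $\phi(p)$, and the quotient is the
identity map of $T^*_{P/T}|_p$. Determinants are multiplicative in exact
sequences, up to signs which disappear on squaring. So the family
$\mu_p^{-1}\circ\mu_{\phi(p)}$, from $\phi^*M_T$ to $M_P$, is $\Upsilon_\phi$
tensored with the inverse square of the determinant of the exact sequence of
vector bundles
\[
0\longrightarrow\phi^*T^*_{T/X}\longrightarrow T^*_{P/X}\longrightarrow
T^*_{P/T}\longrightarrow0.
\]
It is therefore regular.

Now let $T,T'$ be any schemes smooth over $X$. The maps $\mu$ identify the
pullbacks of $M_T$ and $M_{T'}$ to
$(T\times_XT')^\red=T^\red\times_{X^\red}T'^{\,\red}$ fibre by fibre. Choose an
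\'etale cover of $T\times_XT'$ by a scheme $P$. Both projections from $P$ are
smooth, so the identification is regular on $P^\red$, and hence regular by
\'etale descent. These identifications satisfy the cocycle condition, as they do
so on fibres. Smooth descent gives $K_{X,s}$ and the $\Gamma_T$.

A point $x$ of $X$ lifts to a point $p$ of some $T$ after a finite Galois
extension of its field. By construction $\mu_p\circ\Gamma_T|_p$ is independent
of the lift. In particular it is Galois invariant, and so defines $\kappa_x$.
Uniqueness follows as in \S\ref{s44}. \qed

\begin{thebibliography}{9}
\addcontentsline{toc}{section}{References}

\bibitem{BBDJS} C. Brav, V. Bussi, D. Dupont, D. Joyce and B. Szendr\H oi,
{\it Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul.
11 (2015), 85--151. arXiv:1211.3259.

\bibitem{BBJ} C. Brav, V. Bussi and D. Joyce, {\it A Darboux theorem for derived
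schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019),
399--443. arXiv:1305.6302.

\bibitem{BJM} V. Bussi, D. Joyce and S. Meinhardt, {\it On motivic vanishing
cycles of critical loci}, J. Algebraic Geom. 28 (2019), 405--438.
arXiv:1305.6428.

\bibitem{Desc} P. Descombes, {\it Hyperbolic localization in Donaldson--Thomas
theory}, arXiv:2506.22400, 2025.

\bibitem{Joyc} D. Joyce, {\it A classical model for derived critical loci},
J. Differential Geom. 101 (2015), 289--367. arXiv:1304.4508.

\bibitem{KKPS} A.A. Khan, T. Kinjo, H. Park and P. Safronov, {\it Perverse
pullbacks}, arXiv:2510.16563, 2025.

\bibitem{KiLi} Y.-H. Kiem and J. Li, {\it Categorification of Donaldson--Thomas
invariants via perverse sheaves}, arXiv:1212.6444, revised version dated
November 2015.

\bibitem{KLS} Y.-H. Kiem, J. Li and M. Savvas, {\it Generalized
Donaldson--Thomas invariants via Kirwan blowups}, arXiv:1712.02544, 2017.

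\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, {\it Shifted
symplectic structures}, Publ. Math. I.H.E.S. 117 (2013), 271--328.
arXiv:1111.3209.

\end{thebibliography}
\end{document}
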